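\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Eye}{\mathcal{E}}
\newcommand{\Zer}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Non-Gaussian multiplicative chaos in the whole complex subcritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the multiplicative chaos of a sum of independent non-Gaussian fields with logarithmic correlations. We prove convergence and analyticity in the entire eye-shaped domain known from the Gaussian theory, with moments up to the Gaussian threshold. Up to boundary cases, neither the domain nor the threshold can be improved. Convolution approximations have the same limit. No modulus of continuity is assumed, and summability of third moments is replaced by summability of fourth moments, where the exponent four is optimal. For the random Fourier series with i.i.d.\ coefficients, finite variance suffices for almost sure convergence.
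\end{abstract}

\maketitle

\section{Introduction}

\noindent Kahane's theory \cite{K} gives a meaning to $e^{\beta X}$ for a log-correlated Gaussian field $X$ in dimension $d$. For real $\beta$ one obtains a non-trivial measure when $|\beta|<\sqrt{2d}$, and its mass has moments of the orders $p<2d/\beta^2$. For complex $\beta=a+\ii b$ the subcritical phase is the \emph{eye}
\[
\Eye=\{|\beta|<\sqrt d\}\cup\{|a|>\sqrt{d/2},\ |a|+|b|<\sqrt{2d}\}.
\]
See \cite{BJM} for cascades and \cite{JSW,L} for Gaussian fields. The moments are governed by the polynomial
\[
\psi(p)=\frac{a^2p^2}{2}-\kappa p+d,\qquad \kappa=d+\frac{a^2-b^2}{2}.
\]
Minimizing $\psi(p)/p$ shows that $\beta\in\Eye$ if and only if $\psi(p)<0$ for some $p\in(1,2]$. For such $\beta$ let $p_c(\beta)$ be the larger root of $\psi$, with $p_c=\infty$ if $a=0$. Thus $p_c=2d/\beta^2$ for real $\beta$, and $p_c>\sqrt{2d}/|a|$ whenever $a\ne0$. Junnila, Saksman and Viitasaari \cite{JSV} proved that Gaussian chaos with a sufficiently regular covariance has moments of the orders $1\le p<p_c(\beta)$, and suspected this to be optimal.

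Much less is known for non-Gaussian fields. Let $X_1,X_2,\dots$ be independent, centered, continuous real random fields on $I=[0,1]^d$, and put
\[
\mu_n(f;\beta)=\int_I f(x)\prod_{k=1}^n\frac{e^{\beta X_k(x)}}{\E e^{\beta X_k(x)}}\,dx .
\]
Under assumptions recalled below, Junnila \cite{J} showed that this martingale converges in $L^p(\Omega)$ for some $p>1$, and that the limit is analytic, for $\beta$ in an unspecified neighbourhood of $(0,\sqrt{2d})$. He asked for the exact range of $p$, and whether the limit depends on the approximation. Lacoin \cite{L} asked whether the convergence extends to all of $\Eye$, and whether convolution approximations converge to the same limit. His Gaussian proof rests on the Cameron--Martin formula.

For random Fourier series and real $\beta$, Kim and Kriechbaum \cite{KK} and Basu Roy Chowdhury and Ganguly \cite{BG} have since coupled the chaos with a mutually absolutely continuous Gaussian one. Absolute continuity does not transfer moments or complex parameters. Related work includes the trigonometric chaos of Fan and Meyer \cite{FM} and, in the critical case, \cite{G}.

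In this paper we answer the two questions of Lacoin and determine the range of moments, under assumptions weaker than those of \cite{J}. For the basic example
\begin{equation}\label{eq:fourier}
X_k(x)=\frac1{\sqrt k}\big(A_k\cos(2\pi kx)+B_k\sin(2\pi kx)\big),\qquad x\in[0,1],
\end{equation}
where \cite{J,KK} require all exponential moments, the outcome is as follows.

\begin{theorem}\label{thm:fourier}
Let $d=1$ and let $A_1,B_1,A_2,B_2,\dots$ be i.i.d.\ with mean $0$ and variance $1$. Put $v_n=\sum_{k\le n}k^{-1}\E[A_1^2\1_{\{A_1^2\le k\}}]$. For every $f\in C(I)$, almost surely the functions
\[
\beta\mapsto e^{-\beta^2v_n/2}\int_0^1 f(x)e^{\beta\sum_{k\le n}X_k(x)}\,dx
\]
converge locally uniformly on $\Eye$ to an analytic function. For $f=1$ and each real $|\beta|<\sqrt2$ the limit is almost surely positive.
\end{theorem}

This will be deduced from a general result, for which we need a definition.

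\begin{definition}\label{def}
The sequence $(X_k)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item We have $\sup_x\E X_k(x)^2\to0$. There are $\delta>0$, integers $0=t_0\le t_1\le\cdots$ and a non-decreasing function $\omega(s)=o(s)$, $s\to\infty$, such that the fields $Z_{m,n}=\sum_{t_m<k\le t_n}X_k$ satisfy
\begin{equation}\label{eq:cov}
\begin{gathered}
|\E Z_{m,n}(x)Z_{m,n}(y)-s\log2|\le\omega(s),\\
\text{where}\quad s=s_{m,n}(x,y)=\Big(\min\Big(n,\log_2\frac1{|x-y|}\Big)-m\Big)_+,
\end{gathered}
\end{equation}
for all $0\le m\le n$ and $|x-y|\le\delta$.
\item For every $\lambda>0$,
\begin{equation}\label{eq:mom}
\Lambda(\lambda):=\sup_{x\in I}\sum_{k=1}^\infty\E\big[X_k(x)^4e^{\lambda|X_k(x)|}\big]<\infty .
\end{equation}
\end{itemize}
\end{definition}

For comparison, \cite{J} assumes that $\sup_x\E X_k(x)^2\to0$, that $u_n=\sum_{k\le n}\E X_k(0)^2\to\infty$, and that
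\begin{gather}
\Big|\sum_{k\le n}\E X_k(x)X_k(y)-\min\Big(\log\frac1{|x-y|},u_n\Big)\Big|\le C\qquad(|x-y|\le\delta),\label{eq:J1}\\
\sup_x\sum_k\big(\E|X_k(x)|^{3+\eps}\big)^{\frac3{3+\eps}}<\infty,\qquad \sup_{k,x}\E e^{\lambda X_k(x)}<\infty\quad(\lambda\in\R),\label{eq:J2}
\end{gather}
together with a Lipschitz bound for the partial sums in $L^r(\Omega)$, for all large $r$. If $t_n$ is the first index with $u_{t_n}\ge n\log2$, then \eqref{eq:J1} gives \eqref{eq:cov} with $\omega$ constant. By H\"older's inequality, \eqref{eq:J2} gives \eqref{eq:mom} with the exponent $3$ in place of $4$, and hence \eqref{eq:mom} itself. So the fields of \cite{J} are admissible, and the Lipschitz bound is not needed.

The martingale $\mu_n$ is undefined on the set
\[
\Zer=\{\beta:\E e^{\beta X_k(x)}=0\text{ for some }k,x\},
\]
which is closed and disjoint from $\R$. Only finitely many $k$ contribute to $\Zer\cap\Eye$. If their denominators are omitted, our proof gives convergence in all of $\Eye$.

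\begin{theorem}\label{thm:main}
Let $(X_k)$ be admissible and let $f$ be bounded and measurable. If $\beta\in\Eye\setminus\Zer$ and $1\le p<p_c(\beta)$, then $\mu_n(f;\beta)$ converges in $L^p(\Omega)$ to a limit $\mu(f;\beta)$, and
\[
\sup_n\|\mu_n(f;\beta)\|_{L^p(\Omega)}\le C\|f\|_\infty
\]
with $C$ locally bounded in $\beta$. Almost surely the convergence is locally uniform on $\Eye\setminus\Zer$, and $\beta\mapsto\mu(f;\beta)$ is analytic there.
\end{theorem}

The domain and the range of moments are optimal for \emph{every} admissible sequence.

\begin{theorem}\label{thm:sharp}
Let $(X_k)$ be admissible, $\beta\notin\Zer$ and $p>1$. Suppose that $\mu_n(f;\beta)$ is bounded in $L^p(\Omega)$ for every $f\in C(I)$. Then $\beta\in\overline\Eye$. If $\beta\in\Eye$, then $p\le p_c(\beta)$.
\end{theorem}

In the setting of \cite{J} we can also decide the endpoint for real $\beta$.

\begin{corollary}\label{cor}
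Assume the hypotheses of \cite{J} listed above, without the Lipschitz bound. If $\beta$ is real, $0<|\beta|<\sqrt{2d}$ and $p\ge1$, then $\E\mu(1;\beta)^p<\infty$ if and only if $p<2d/\beta^2$.
\end{corollary}

Next, let $\phi\ge0$ be bounded, supported in the unit ball and of integral $1$. Put $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$ and $X^\eps=\sum_k\phi_\eps*X_k$.

\begin{theorem}\label{thm:conv}
Let $(X_k)$ be admissible and let $f\in C(I)$ be supported in the interior of $I$. If $\beta\in\Eye\setminus\Zer$ and $1\le p<p_c(\beta)$, then
\[
\int f(x)\frac{e^{\beta X^\eps(x)}}{\E e^{\beta X^\eps(x)}}\,dx\longrightarrow\mu(f;\beta)\quad\text{in $L^p(\Omega)$ as }\eps\to0 .
\]
\end{theorem}

Section 2 contains the proof of Theorem~\ref{thm:main}. As in \cite{Ber,J,L}, we discard the points where the field crosses a barrier. As in \cite{L}, the truncation changes nothing with high probability. We let the height of the barrier vary and estimate a high even moment of the truncated integral, which yields a weak type bound with the correct exponent. The main difficulty is to keep the oscillation of the exponential at one point while the barrier constrains another, when the two are not independent. We do this by blurring the barrier with a bounded noise, after which Fourier inversion reduces everything to Laplace transforms at bounded arguments. The barrier is imposed on averages over cubes, so no regularity is required.

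Section 3 proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor}, and Section 4 proves Theorem~\ref{thm:conv}. In Section 5 we prove Theorem~\ref{thm:fourier} and show that Theorem~\ref{thm:main} fails if the exponent $4$ in \eqref{eq:mom} is replaced by any larger number.

\section{Proof of Theorem~\ref{thm:main}}

\noindent By \eqref{eq:mom}, $\E e^{\lambda|X_k(x)|}$ is bounded in $k$ and $x$. Since the variances tend to $0$, the Cauchy--Schwarz inequality shows that it tends to $1$ uniformly in $x$. Fix $k_0$ such that $\E e^{\sqrt{2d}|X_k(x)|}\le3/2$ for $k>k_0$. For $\beta\in\Eye$ put $D_k(x)=\E e^{\beta X_k(x)}$ if $k>k_0$, and $D_k(x)=1$ otherwise. Then $|D_k-1|\le1/2$. Define
\[
W_k(x)=\frac{e^{\beta X_k(x)}}{D_k(x)},\qquad \nu_n(f;\beta)=\int_If(x)\prod_{k\le n}W_k(x)\,dx .
\]
This is a martingale for $n\ge k_0$. For these $n$ and $\beta\notin\Zer$,
\begin{equation}\label{eq:munu}
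\mu_n(f;\beta)=\nu_n\Big(f\Big/\prod_{k\le k_0}\E e^{\beta X_k};\beta\Big).
\end{equation}
We work in a fixed cube $I_0\subset I$ of diameter at most $\delta$. All constants in this section depend on the fields only through $\omega$, $\Lambda$ and $k_0$.

\begin{lemma}\label{lem:laplace}
Let $\m$ be a complex measure on $I$ of total variation at most $R$. Put $\xi_k=\int X_k\,d\m$ and $e_k=\E[|\xi_k|^4e^{2|\xi_k|}]$. Then $\sum_ke_k\le C_R$ and
\begin{gather}
\log|\E e^{\xi_k}|-\Re\big(\tfrac12\E\xi_k^2+\tfrac16\E\xi_k^3\big)\le C_Re_k,\label{eq:lap1}\\
\log\big|\E e^{\int Z_{m,n}d\m}\big|-\tfrac12\Re\E\Big(\int Z_{m,n}\,d\m\Big)^2\le C_R\sqrt{1+n-m}.\label{eq:lap2}
\end{gather}
The same bounds hold for the absolute values of the left hand sides if the factors $\E e^{\xi_k}$ involved have modulus at least $1/2$, and in particular if $\m$ is real.
\end{lemma}

\begin{proof}
The bound on $\sum e_k$ follows from \eqref{eq:mom} and Jensen's inequality. The number $z=\E e^{\xi_k}-1$ satisfies $|z|^2\le e_k$ and $z=\frac12\E\xi_k^2+\frac16\E\xi_k^3+O(e_k)$. We always have $\log|1+z|\le\Re z+|z|^2/2$. If $|1+z|\ge1/2$, then $\log|1+z|=\Re z+O_R(|z|^2)$. This proves \eqref{eq:lap1}. For \eqref{eq:lap2}, sum over $t_m<k\le t_n$ and use
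\[
\sum\E|\xi_k|^3\le\Big(\sum\E|\xi_k|^2\Big)^{1/2}\Big(\sum e_k\Big)^{1/2}\le C_R\sqrt{1+n-m}.\qedhere
\]
\end{proof}

In particular, with sums over $t_m<k\le t_n$,
\begin{equation}\label{eq:den}
\begin{split}
\sum\log|D_k(x)|&=\sum\Re\Big(\frac{\beta^2}2\E X_k(x)^2+\frac{\beta^3}6\E X_k(x)^3\Big)+O(1)\\
&=\frac{a^2-b^2}{2}\E Z_{m,n}(x)^2+O(\sqrt{1+n-m}).
\end{split}
\end{equation}

The third order correlations
\[
\Theta_{m,n}(x,y,z)=\sum_{t_m<k\le t_n}\E X_k(x)X_k(y)X_k(z)
\]
need not be bounded. The next lemma is the reason why fourth moments suffice.

\begin{lemma}\label{lem:third}
For every $\lambda>0$ we have $\int_{I_0}e^{\lambda|\Theta_{m,n}(x,y,z)|}\,dx\le C_\lambda$, uniformly in $m,n,y,z$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, the covariance of $Z_{m,n}$ is at most $C(1+\log_+\frac1{|x-x'|})$. Hence $\E(\int_AZ_{m,n})^2\le C|A|^2\log(e/|A|)$ for $A\subset I_0$. Take $A=\{x\in I_0:\pm\Theta_{m,n}(x,y,z)>t\}$ with either sign. By Cauchy--Schwarz and \eqref{eq:mom},
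\[
t|A|\le\Big|\sum_k\E\Big[X_k(y)X_k(z)\int_AX_k\Big]\Big|\le C|A|\sqrt{\log(e/|A|)} .
\]
Therefore $|A|\le e^{1-t^2/C^2}$.
\end{proof}

Let $N$ be an even integer and $\mathbf x=(x_1,\dots,x_N)\in I_0^N$. A superscript $(i)$ denotes complex conjugation when $i$ is even, and has no effect when $i$ is odd. Put
\[
\Gamma_{m,n}(\mathbf x)=\prod_{t_m<k\le t_n}\E\prod_{i=1}^NW_k^{(i)}(x_i).
\]

\begin{lemma}\label{lem:gamma}
There are functions $G_{m,n}\ge0$, with $\int_{I_0^N}G_{m,n}^r\le C_r$ for every $r\ge1$, such that
\[
|\Gamma_{m,n}(\mathbf x)|\le G_{m,n}(\mathbf x)\exp\Big(C|\beta|^2\sum_{i<i'}s_{m,n}(x_i,x_{i'})\Big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:lap1} with $\m=\sum_i\beta^{(i)}\delta_{x_i}$ and subtract the first line of \eqref{eq:den} at each $x_i$. The terms involving a single index cancel. The remaining second order terms are bounded by \eqref{eq:cov}. The remaining third order terms are bounded multiples of $\Theta_{m,n}(x_i,x_{i'},x_{i''})$ with $i,i',i''$ not all equal. In each of them some index occurs exactly once, so Lemma~\ref{lem:third} applies in the corresponding variable. H\"older's inequality finishes the proof.
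\end{proof}

We now fix the parameters. Given $\beta\in\Eye$ and $p<p_c(\beta)$, the convexity of $\psi$ lets us choose $q>\max(p,1)$ and $\eps>0$ such that
\begin{equation}\label{eq:q}
\psi\le-3\eps\quad\text{on }[\min(q,2),q].
\end{equation}
We can do so simultaneously for all parameters in a neighbourhood of $\beta$, and all estimates below are uniform in that neighbourhood. Fix an even $N\ge q$.

Let $\eta\in(0,1)$ be small and let $L\ge2$ be a large integer. Put $T=L\log2$. For $j\ge1$ divide $I_0$ into $2^{djL}$ congruent cubes, and let $Q_j(x)$ be the one containing $x$. Define
\begin{gather*}
Y_j=Z_{(j-1)L,jL},\qquad V_j=\prod_{t_{(j-1)L}<k\le t_{jL}}W_k,\\
H_j(x)=\frac a{|Q_j(x)|}\int_{Q_j(x)}Y_j(y)\,dy-\kappa T .
\end{gather*}
Thus $H_j(x)$ is a substitute for $\log(2^{-dL}|V_j(x)|)$. By \eqref{eq:cov} and \eqref{eq:lap2}, we have $\E e^{qH_j(x)}\le e^{T(\psi(q)-d+o(1))}$ as $L\to\infty$. For $\eta$ small and $L$ large it follows that
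\begin{equation}\label{eq:H}
2^{dL}e^{q\eta L}\,\E e^{qH_j(x)}\le e^{-\eps T}.
\end{equation}

The noise is the sum of $L$ independent uniform variables on $[-\eta,\eta]$. Its density $\rho$ vanishes outside $[-\eta L,\eta L]$, and $\widehat\rho(z):=\int\rho(u)e^{zu}du=(\sinh(\eta z)/\eta z)^L$ satisfies
\begin{equation}\label{eq:rho}
|\widehat\rho(c+\ii s)|\le e^{\eta|c|L}\min(1,|\eta s|^{-L})\qquad(c,s\in\R).
\end{equation}

Given $\mathbf x\in I_0^N$, let $\pi_j$ be the partition of $\{1,\dots,N\}$ into the components of the graph that joins $i$ and $i'$ when $|x_i-x_{i'}|\le2^{-jL}$. Each $\pi_{j+1}$ refines $\pi_j$. Call $j$ \emph{regular} if $j\ge2$ and $\pi_j=\pi_{j-1}$. At most $N$ indices are not regular.

The following lemma takes the place of the Cameron--Martin formula. The indices outside $A$ contribute nothing to its bound, although $\E|V_j(x_i)|$ is of size $e^{b^2T/2}$.

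\begin{lemma}\label{lem:block}
One can choose $\eta$ and $L$ so that \eqref{eq:H} and the following hold. Let $A\subset\{1,\dots,N\}$ be non-empty, let $c\in[-Nq,Nq]^A$, and put
\[
g(u)=\E\Big[\prod_{i=1}^NV_j^{(i)}(x_i)\prod_{i\in A}\rho(u_i-H_j(x_i))\Big],\qquad u\in\R^A .
\]
Then $\int|g(u)|e^{c\cdot u}du\le C$. If $j$ is regular and every $i\notin A$ is a singleton of $\pi_j$, then $\int|g(u)|e^{c\cdot u}du\le e^{T(\Phi(c)+\eps)}$, where
\[
\Phi(c)=d(N-|\pi_j|)+\sum_{P\in\pi_j,\ P\subset A}\psi\Big(|P|+\sum_{i\in P}c_i\Big).
\]
\end{lemma}

\begin{proof}
Let $z=c'+\ii s$ with $c',s\in\R^A$ and $|c'-c|_\infty\le\eta$, and put
\[
M(z)=\E\Big[\prod_{i=1}^NV_j^{(i)}(x_i)\,e^{\sum_{i\in A}z_iH_j(x_i)}\Big].
\]
Taking absolute values inside the expectation and using \eqref{eq:lap2} and \eqref{eq:den} gives $|M(z)|\le e^{C_1T}$ for all $s$, with $C_1$ independent of $\eta$ and $L$. Taking absolute values in the definition of $g$ gives the first claim in the same way. We enlarge $C_1$ so that $|\Phi(c)|\le C_1$ and $|\Phi(c')-\Phi(c)|\le C_1\eta$.

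Now assume the additional hypotheses. We claim that for each fixed $S$,
\begin{equation}\label{eq:M}
|M(z)|\le e^{T(\Phi(c')+o(1))}\qquad(|s|_\infty\le S,\ L\to\infty),
\end{equation}
uniformly in $j$ and $\mathbf x$. Let $y\in Q_j(x_i)$ and $y'\in Q_j(x_{i'})$. If $i$ and $i'$ lie in the same class of $\pi_j$, then $|y-y'|\le(N+2\sqrt d)2^{-jL}$, so $\E Y_j(y)Y_j(y')=T+o(T)$. Otherwise they lie in different classes of $\pi_{j-1}$. Then $|y-y'|\ge2^{-(j-1)L-1}$ for large $L$, and the covariance is $O(1)$.

Apply \eqref{eq:lap2} to $\m=\sum_i\beta^{(i)}\delta_{x_i}+a\sum_{i\in A}z_i\lambda_i$, where $\lambda_i$ is the uniform probability measure on $Q_j(x_i)$. Set $z_i=0$ for $i\notin A$ and $\zeta_P=\sum_{i\in P}(\beta^{(i)}+az_i)$. Together with \eqref{eq:den} we obtain
\[
\frac{\log|M(z)|}T\le\sum_{P\in\pi_j}\Big(\frac{\Re(\zeta_P^2)}2-|P|\frac{a^2-b^2}2-\kappa\sum_{i\in P}\Re z_i\Big)+o(1).
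\]
A singleton outside $A$ contributes $0$. For $P\subset A$ put $\theta=|P|+\sum_{i\in P}c_i'$. Since $\Re(\zeta_P^2)\le a^2\theta^2$, the class $P$ contributes at most $\psi(\theta)+d(|P|-1)$. This proves \eqref{eq:M}.

We have $\int g(u)e^{z\cdot u}du=M(z)\prod_{i\in A}\widehat\rho(z_i)$. By Fourier inversion and \eqref{eq:rho},
\[
e^{c'\cdot u}|g(u)|\le e^{C_2\eta T}\int_{\R^A}|M(c'+\ii s)|\prod_{i\in A}\min(1,|\eta s_i|^{-L})\,ds ,
\]
with $C_2$ independent of $\eta$ and $L$. Choose $S=2^{2C_1}/\eta$. The region $|s|_\infty>S$ contributes at most $C_\eta e^{C_1T}(\eta S)^{-L}=C_\eta e^{-C_1T}\le C_\eta e^{T\Phi(c)}$ to the integral. On its complement we use \eqref{eq:M}. Taking $c_i'=c_i+\eta\operatorname{sign}u_i$ yields
\[
e^{c\cdot u}|g(u)|\le C_\eta e^{-\eta|u|_1}e^{T(\Phi(c)+(C_1+C_2)\eta+o(1))}.
\]
Integrate over $u$, and choose first $\eta$ small and then $L$ large.
\end{proof}

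From now on $\eta$ and $L$ are fixed. We come to the main estimate.

\begin{proposition}\label{prop:weak}
If $|f|\le\1_{I_0}$, then $\Prob(|\nu_{t_{nL}}(f;\beta)|>t)\le Ct^{-q}$ for all $n\ge1$ and $t\ge1$.
\end{proposition}

\begin{proof}
\emph{Truncation.} Put $h=\log t$. For $u\in\R^n$ let $\tau(u)$ be the first $l$ with $u_1+\dots+u_l>h$, and let $\tau(u)=\infty$ if there is none. Define
\[
\chi(x)=\int_{\{\tau=\infty\}}\prod_{j=1}^n\rho(u_j-H_j(x))\,du,\qquad \widetilde\nu=\int_{I_0}f(x)\chi(x)\prod_{j=1}^nV_j(x)\,dx .
\]
We have $\chi\equiv1$ unless $H_1(x)+\dots+H_j(x)>h-\eta Lj$ for some $j$ and $x$. The left hand side is a sum of independent terms, and it is constant on each of the $2^{djL}$ cubes $Q_j$. Markov's inequality and \eqref{eq:H} give
\[
\Prob(\widetilde\nu\ne\nu_{t_{nL}}(f;\beta))\le e^{-qh}\sum_{j\ge1}e^{-\eps Tj}\le Ct^{-q}.
\]
It therefore suffices to prove that $\E|\widetilde\nu|^N\le Ce^{(N-q)h}$. We start from
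\[
\E|\widetilde\nu|^N\le\int_{I_0^N}|F(\mathbf x)|\,d\mathbf x,\qquad F(\mathbf x)=\E\prod_{i=1}^N\Big(\chi(x_i)\prod_{j=1}^nV_j^{(i)}(x_i)\Big).
\]

\emph{Expansion.} Fix $\mathbf x$. Let $\sigma_i$ be the last $j\le n$ for which $i$ is not a singleton of $\pi_j$, and let $\sigma_i=0$ if there is none. In $\chi(x_i)$ denote the integration variables by $u_{ij}$, and write
\[
\1_{\{\tau=\infty\}}=\1_{\{\tau>\sigma_i\}}-\sum_{\sigma_i<l\le n}\1_{\{\tau=l\}} .
\]
This expands $F$ into terms $F_{\mathbf l}$ indexed by $\mathbf l=(l_1,\dots,l_N)$ with $\sigma_i\le l_i\le n$. The condition $\mathcal B_i$ imposed on $(u_{ij})_j$ is $\tau>\sigma_i$ if $l_i=\sigma_i$, and $\tau=l_i$ otherwise. It does not involve the $u_{ij}$ with $j>l_i$, so these integrate out.

Put $J=\max_il_i$ and $A_j=\{i:l_i\ge j\}$. For $j\le J$ let $g_j$ be the function of Lemma~\ref{lem:block} with $A=A_j$. By the independence of the blocks,
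\begin{equation}\label{eq:Fl}
|F_{\mathbf l}(\mathbf x)|\le|\Gamma_{JL,nL}(\mathbf x)|\int\prod_{i=1}^N\1_{\mathcal B_i}\prod_{j=1}^J\big|g_j\big((u_{ij})_{i\in A_j}\big)\big|\,du .
\end{equation}
Every $i\notin A_j$ is a singleton of $\pi_j$.

\emph{Choice of exponents.} Put $\theta_i=1$ if $l_i=\sigma_i$ and $\theta_i=q$ otherwise. The set function $\theta(P)=\min(q,\sum_{i\in P}\theta_i)$ is subadditive, and $\theta(\{i\})=\theta_i$. Redefine $\pi_{n+1}$ to be the partition into singletons. For $j\le n$ and $P\in\pi_j$ put
\[
\gamma_{P,j}=\sum_{P'\in\pi_{j+1},\ P'\subset P}\theta(P')-\theta(P)\ge0 .
\]
This vanishes if $P$ is a singleton.

Write $U_{i,l}=u_{i1}+\dots+u_{il}$. On $\mathcal B_i$ we have $U_{i,j}\le h$ for $j\le\sigma_i$, and also $U_{i,l_i}>h$ if $\theta_i=q$. Consequently
\begin{align*}
\prod_i\1_{\mathcal B_i}&\le\prod_ie^{(\theta_i-1)(U_{i,l_i}-h)}\prod_{j\le n}\prod_{P\in\pi_j}e^{\gamma_{P,j}(h-U_{\min P,j})}\\
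&=\exp\Big(c_0h+\sum_i\sum_{j\le l_i}c_{ij}u_{ij}\Big),
\end{align*}
where the equality defines $c_0$ and $c_{ij}$. The sums of the $\gamma$'s telescope: for $P\in\pi_j$,
\[
\sum_{j'=j}^n\ \sum_{P'\in\pi_{j'},\ P'\subset P}\gamma_{P',j'}=\sum_{i\in P}\theta_i-\theta(P).
\]
It follows that $|c_{ij}|\le Nq$ and that
\[
c_0=N-\sum_{P\in\pi_1}\theta(P)\le N-q,\qquad |P|+\sum_{i\in P}c_{ij}=\theta(P)\quad(P\in\pi_j,\ P\subset A_j).
\]
For these $P$ we have $\theta(P)\in[\min(q,2),q]$. This is clear if $|P|\ge2$. If $P=\{i\}$, then $\sigma_i<j\le l_i$, so $\theta_i=q$.

The integral in \eqref{eq:Fl} is now bounded by a product over $j\le J$. For each such $j$ at least one class of $\pi_j$ lies in $A_j$. By Lemma~\ref{lem:block} and \eqref{eq:q}, a regular $j$ contributes at most $e^{T(d(N-|\pi_j|)-2\eps)}$. Each of the at most $N$ other indices contributes a constant. If $J<n$, the points $x_i$ are more than $2^{-(J+1)L}$ apart, so in every case $s_{JL,nL}(x_i,x_{i'})\le L$. Lemma~\ref{lem:gamma} now gives
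\begin{equation}\label{eq:Fl2}
|F_{\mathbf l}(\mathbf x)|\le Ce^{(N-q)h}e^{-2\eps TJ}v^{-1}G_{JL,nL}(\mathbf x),\qquad v=e^{-dT\sum_{j\le n}(N-|\pi_j|)} .
\end{equation}
Note that $v\ge e^{-dNTJ}$, because $|\pi_j|=N$ for $j>J$.

\emph{Integration.} Let $O_\pi$ be the set of $\mathbf x$ with a given sequence $\pi=(\pi_1,\dots,\pi_n)$. Let $m_i$ be the number of $j\le n$ for which $i$ is not the smallest element of its class in $\pi_j$. If $m_i>0$, then $x_i$ lies within $N2^{-m_iL}$ of $x_{i'}$ for some $i'<i$ determined by $\pi$. Since $\sum_im_i=\sum_{j\le n}(N-|\pi_j|)$, integrating over $x_N,\dots,x_1$ in this order gives $|O_\pi|\le Cv$. By H\"older's inequality with $r=2+dN/\eps$,
\[
\int_{O_\pi}G_{JL,nL}\le Cv^{1-1/r}\le Cve^{\eps TJ}.
\]
Finally, $\pi$ changes at most $N-1$ times and is constant after time $J$. So at most $C(J+1)^{2N}$ pairs $(\pi,\mathbf l)$ have a given $J$. Summing \eqref{eq:Fl2} we get
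\[
\E|\widetilde\nu|^N\le Ce^{(N-q)h}\sum_{J\ge0}(J+1)^{2N}e^{-\eps TJ}\le Ce^{(N-q)h}.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. We may assume $p>1$. Cover $I$ by finitely many cubes $I_0$. Since $p<q$ and the $L^p$ norms of a martingale increase, Proposition~\ref{prop:weak} gives
\begin{equation}\label{eq:Lp}
\sup_{n\ge k_0}\|\nu_n(f;\beta)\|_{L^p(\Omega)}\le C\|f\|_\infty ,
\end{equation}
locally uniformly in $\beta$. Hence $\nu_n(f;\beta)$ converges in $L^p(\Omega)$ to a limit $\nu(f;\beta)$.

For analyticity we use the Bergman space argument of \cite{J}. Let $B\subset\Eye$ be a disc on which \eqref{eq:Lp} holds uniformly. Let $g(\beta,x)$ be bounded and measurable on $B\times I$ and analytic in $\beta$. Then $\beta\mapsto\nu_n(g(\beta,\cdot);\beta)$ is an $L^p$-bounded martingale with values in the reflexive space of analytic functions in $L^p(B)$. It therefore converges almost surely in that space, and so uniformly on each compact $B'\subset B$. By Doob's inequality,
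\begin{equation}\label{eq:max}
\Big\|\sup_{n\ge k_0}\sup_{\beta\in B'}|\nu_n(g(\beta,\cdot);\beta)|\Big\|_{L^p(\Omega)}\le C\|g\|_\infty .
\end{equation}
Theorem~\ref{thm:main} now follows from \eqref{eq:munu}. \qed

\begin{remark}
Apply \eqref{eq:max} to $f(x)=e^{2\pi\ii m\cdot x}$ and sum over $m\in\mathbf Z^d$ with the weights $(1+|m|)^{-s}$, $s>d$. This shows that almost surely $\mu_n(\cdot\,;\beta)$ converges in $H^{-s}(\R^d/\mathbf Z^d)$, locally uniformly in $\beta\in\Eye\setminus\Zer$. Thus the limit is a random distribution.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

\noindent We use a change of measure in the spirit of Kahane and Peyri\`ere \cite{KP} to find cubes of large mass. Replacing $(X_k,\beta)$ by $(-X_k,-\beta)$ if necessary, assume $a\ge0$.

Divide $I_0$ into $2^{dn}$ congruent cubes $Q$ with centers $x_Q$. In this section $T=n\log2$, $Z=Z_{0,n}$, and $o(\cdot)$ refers to $n\to\infty$, uniformly in $Q$. All but finitely many of the denominators have modulus at least $1/2$, and the others are bounded away from $0$. Hence Lemma~\ref{lem:laplace} gives $|\E e^{\beta Z(x)}|=e^{T(a^2-b^2)/2+o(T)}$.

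Fix $\gamma\ge0$ and $\eps>0$, and put $\Delta=d-\gamma^2/2$. Let $\Prob_Q$ have the density $e^{\gamma Z(x_Q)}/\E e^{\gamma Z(x_Q)}$ with respect to $\Prob$. Call $Q$ \emph{thick} if $|Z(x_Q)-\gamma T|\le\eps T$, and let $\mathcal N$ be the number of thick cubes.

\begin{lemma}\label{lem:PZ}
For large $n$ there is a deterministic function $f_n$ with $|f_n|\le1$ such that $R_Q=e^{-\beta Z(x_Q)}\mu_{t_n}(f_n\1_Q;\beta)$ satisfies $\Prob_Q(|R_Q|\ge e^{-(\kappa+\eps)T})\ge e^{-o(T)}$ for every $Q$.
\end{lemma}

\begin{proof}
For $x\in Q$, both the variance of $Z(x)-Z(x_Q)$ and its covariance with $Z(x_Q)$ are $o(T)$. By \eqref{eq:lap2}, the variable $w(x)=e^{\beta(Z(x)-Z(x_Q))}$ satisfies
\[
\E_Q|w(x)|^2\le e^{o(T)},\qquad|\E_Qw(x)|\ge e^{-o(T)} .
\]
For the lower bound we need the factors $\E e^{\gamma X_k(x_Q)+\beta(X_k(x)-X_k(x_Q))}$ to have modulus at least $1/2$. For large $k$ they are close to $1$. For the finitely many other $k$ they are at least $1$ at $x=x_Q$, so uniform continuity gives the claim for large $n$.

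On $Q$ choose $f_n$ unimodular with $f_n(x)\E_Qw(x)/\E e^{\beta Z(x)}>0$. Then $\E_QR_Q\ge e^{-\kappa T-o(T)}$ and $\E_Q|R_Q|^2\le e^{-2\kappa T+o(T)}$. The Paley--Zygmund inequality applies.
\end{proof}

\begin{lemma}\label{lem:count}
Put $\mathcal N_0=e^{T(\Delta_++(3\gamma+1)\eps)}$. For some $c>0$ and all large $n$,
\[
\Prob_Q(Q\text{ is thick and }\mathcal N\le\mathcal N_0)\ge1-e^{-cT}.
\]
\end{lemma}

\begin{proof}
All probability bounds below follow from the exponential Markov inequality, \eqref{eq:cov} and \eqref{eq:lap2}. Put $T_m=m\log2$, and let $\mathcal S$ be the event that $|Z_{0,m}(x_Q)-\gamma T_m|\le\eps T$ for all $m\le n$. Then $\Prob_Q(\mathcal S^c)\le e^{-\eps^2T/2+o(T)}$, and $Q$ is thick on $\mathcal S$.

Given a cube $Q'$, let $m\le n$ be the largest integer with $|x_Q-x_{Q'}|\le2^{-m}$, or $0$ if this is negative. At most $C2^{d(n-m)}$ cubes have a given $m$. If $\mathcal S$ holds and $Q'$ is thick, then
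\[
Z_{0,m}(x_{Q'})-Z_{0,m}(x_Q)>\eps T\quad\text{or}\quad Z_{m,n}(x_{Q'})\ge\gamma(T-T_m)-3\eps T .
\]
In the first event, the difference has variance $o(T)$ and covariance $o(T)$ with $Z_{0,m}(x_Q)$. Using the exponent $d/\eps$, we see that its $\Prob_Q$-probability is at most $e^{-dT+o(T)}$. In the second, $Z_{m,n}(x_{Q'})$ has bounded covariance with $Z_{m,n}(x_Q)$. Using the exponent $\gamma$, we see that its $\Prob_Q$-probability is at most $e^{-\gamma^2(T-T_m)/2+3\gamma\eps T+o(T)}$.

Summing over $Q'$ gives $\E_Q[\mathcal N\1_{\mathcal S}]\le e^{T(\Delta_++3\gamma\eps)+o(T)}$. Markov's inequality concludes the proof.
\end{proof}

Call $Q$ \emph{good} if it is thick and $|R_Q|\ge e^{-(\kappa+\eps)T}$, and let $\mathcal G\le\mathcal N$ be the number of good cubes. A good cube satisfies
\[
|\mu_{t_n}(f_n\1_Q;\beta)|\ge e^{T(a\gamma-\kappa-(a+1)\eps)}.
\]
By the two lemmas, $\Prob_Q(Q\text{ is good},\ \mathcal G\le\mathcal N_0)\ge e^{-o(T)}$. On this event $d\Prob/d\Prob_Q\ge e^{-T(\gamma^2/2+\gamma\eps)-o(T)}$. Summing over $Q$ we get
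\[
\E[\mathcal G\1_{\{\mathcal G\le\mathcal N_0\}}]\ge e^{T(\Delta-\gamma\eps)-o(T)}.
\]
If $p\le2$, we use $\mathcal G^{p/2}\ge\mathcal N_0^{p/2-1}\mathcal G$ on $\{\mathcal G\le\mathcal N_0\}$. If $p\ge2$, we use $\E\mathcal G^{p/2}\ge\max(\E\mathcal G,(\E\mathcal G)^{p/2})$. In both cases, with $C$ independent of $\eps$,
\begin{equation}\label{eq:square}
\E\Big(\sum_Q|\mu_{t_n}(f_n\1_Q;\beta)|^2\Big)^{p/2}\ge e^{T\left(p(a\gamma-\kappa)+\Delta+(\frac p2-1)\Delta_+-C\eps\right)-o(T)} .
\end{equation}

Under the hypothesis of the theorem, the uniform boundedness principle gives $\sup_n\|\mu_n(f;\beta)\|_p\le C\|f\|_\infty$ for continuous $f$. By dominated convergence this extends to bounded measurable $f$. Apply it to $\sum_Q\pm f_n\1_Q$ with independent random signs. Khintchine's inequality shows that the left hand side of \eqref{eq:square} is bounded. Letting $n\to\infty$ and then $\eps\to0$, we obtain
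\[
p(a\gamma-\kappa)+\Delta+(p/2-1)\Delta_+\le0\qquad\text{for all }\gamma\ge0 .
\]
We make three choices of $\gamma$.
\begin{itemize}
\item If $a\le\sqrt{d/2}$, then $\gamma=2a$ gives $|\beta|^2\le d$.
\item The choice $\gamma=\sqrt{2d}$ gives $b^2\le(\sqrt{2d}-a)^2$.
\item If $pa\ge\sqrt{2d}$, then $\gamma=pa$ gives $\psi(p)\le0$.
\end{itemize}
Since $\psi(p)=(p-1)(pa^2/2-d)+pb^2/2$, the third point excludes $a>\sqrt{2d}$. The first two then give $\beta\in\overline\Eye$. If $\beta\in\Eye$ and $p>p_c(\beta)$, then $pa>\sqrt{2d}$ and $\psi(p)>0$, contrary to the third point. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:main} we only have to exclude $\mu(1;\beta)\in L^p$ for $p=2d/\beta^2$. Under \eqref{eq:J1} and \eqref{eq:J2}, the errors in \eqref{eq:cov} and \eqref{eq:lap2} are $O(1)$. Put $\Sigma_n(r)=\sum_Q\mu_{t_n}(\1_Q;\beta)^r$ for $r>1$. Jensen's inequality gives
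\[
c|Q|^re^{r\beta|Q|^{-1}\int_QZ-r\beta^2T/2}\le\mu_{t_n}(\1_Q;\beta)^r\le C|Q|^{r-1}\int_Qe^{r\beta Z(x)-r\beta^2T/2}dx .
\]
Hence $\E\Sigma_n(r)$ is comparable to $e^{T\psi(r)}$. In particular $\E\Sigma_n(p)\ge c>0$. On the other hand, $\Sigma_n(p)\le\Sigma_n(r)^{p/r}\to0$ in probability for $1<r<p$.

If $\mu(1;\beta)$ were in $L^p$, then $\sup_k\mu_k(1;\beta)^p$ would be integrable by Doob's inequality. It dominates $\Sigma_n(p)$, so we would get $\E\Sigma_n(p)\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}

\noindent We prove a uniform bound, treat small real $\beta$ in $L^2$, and conclude by analytic continuation. By a partition of unity we may assume that $f$ is supported in a cube $I_1$ lying in the interior of $I_0$. A superscript $\eps$ marks objects built on $I_1$ from the fields $X_k^\eps=\phi_\eps*X_k$, where $\eps$ is small.

\emph{The uniform bound.} Let $n=\lfloor\log_2(1/\eps)\rfloor$ and $n'\ge n$. Consider the sequence consisting of $X_1^\eps,\dots,X_{t_{n'}}^\eps$, followed by an independent copy of $X_{t_n+1},X_{t_n+2},\dots$. Give it the indices $t_m'=t_m$ for $m<n$ and $t_m'=t_{n'}+t_m-t_n$ for $m\ge n$.

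For $m\le m'\le n$, moving $x$ and $y$ by at most $\eps$ changes $s_{m,m'}(x,y)$ by at most $2$. The covariance of $Z_{n,n'}^\eps$ is bounded in modulus by an average of $C(1+\log_+(2^{-n}/|x'-y'|))$, which is at most $C$ because $\phi$ is bounded. Hence the new sequence satisfies \eqref{eq:cov} on $I_1$ with $2\omega(s+2)+C$ in place of $\omega(s)$. By Jensen's inequality it satisfies \eqref{eq:mom} with $2\Lambda$, and it admits the same $k_0$.

So the estimates of Section 2 hold for this sequence, uniformly in $\eps$ and $n'$. For continuous $g$ supported in $I_1$, the martingale $\nu^\eps_{t_{n'}}(g;\beta)$ therefore converges as $n'\to\infty$ to a limit $\nu^\eps(g;\beta)$ with
\begin{equation}\label{eq:unif}
\|\nu^\eps(g;\beta)\|_{L^p(\Omega)}\le C\|g\|_\infty\qquad(p<p_c(\beta)),
\end{equation}
locally uniformly in $\beta\in\Eye$.

For fixed $\eps$ the variances of the $X_k^\eps(x)$ have a bounded sum. By Lemma~\ref{lem:laplace}, the partial sums then have bounded exponential moments, and we may let $n'\to\infty$ under the integral sign. Thus the integral in Theorem~\ref{thm:conv} equals $\nu^\eps(f/\prod_{k\le k_0}\E e^{\beta X_k^\eps};\beta)$. This finite product converges uniformly as $\eps\to0$. By \eqref{eq:munu} and \eqref{eq:unif}, it suffices to show that $\nu^\eps(g;\beta)\to\nu(g;\beta)$ in $L^p$ for fixed $g$.

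\emph{Small real $\beta$.} Take $N=2$, and let $m<n$ satisfy $t_m\ge k_0$. By Lemma~\ref{lem:gamma}, the positive functions $\Gamma^\eps_{0,m}$ and $\Gamma^\eps_{0,n'}$ are uniformly bounded in $L^2(I_1^2)$ when $\beta$ is small. Since $|u-u'|\le(u+u')|\log(u/u')|$ for $u,u'>0$, we get
\begin{equation}\label{eq:L2}
\begin{split}
\E|\nu^\eps_{t_{n'}}(g;\beta)-\nu^\eps_{t_m}(g;\beta)|^2&=\iint g(x)\overline{g(y)}\,(\Gamma^\eps_{0,n'}-\Gamma^\eps_{0,m})\,dx\,dy\\
&\le C\|\log\Gamma^\eps_{m,n'}\|_{L^2(I_1^2)} .
\end{split}
\end{equation}
Let $K_{m,n'}$ be the covariance of $Z_{m,n'}$, and put $r_m(x)=\sum_{k>t_m}\E[X_k(x)^4e^{4|X_k(x)|}]$. By \eqref{eq:lap1} and Jensen's inequality,
\begin{multline*}
|\log\Gamma^\eps_{m,n'}(x,y)|\le C\big(|K^\eps_{m,n'}(x,y)|+|\Theta^\eps_{m,n'}(x,x,y)|+|\Theta^\eps_{m,n'}(x,y,y)|\\
+\phi_\eps*r_m(x)+\phi_\eps*r_m(y)\big).
\end{multline*}
We check that each term tends to $0$ in $L^2(I_1^2)$ as $m\to\infty$, uniformly in $\eps$ and $n'$.

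For $r_m$ this follows from dominated convergence. Next, two covariance kernels have a non-negative inner product in $L^2(I_0^2)$. Hence, in that space,
\[
\|K_{m,n'}\|^2\le\|K_{0,n'}\|^2-\|K_{0,m}\|^2 .
\]
The sequence $\|K_{0,m}\|$ is increasing and, by \eqref{eq:cov}, bounded. So $\sup_{n'}\|K_{m,n'}\|\to0$, and convolution does not increase the norm. Finally, for real $w\in L^2(I_1)$, Cauchy--Schwarz and \eqref{eq:mom} give
\[
\Big|\int\Theta^\eps_{m,n'}(x,x,y)w(y)\,dy\Big|^2\le C\,\E\Big(\int wZ^\eps_{m,n'}\Big)^2\le C\|K_{m,n'}\|\,\|w\|_2^2 ,
\]
which handles the third order terms.

Thus \eqref{eq:L2} tends to $0$ uniformly as $m\to\infty$. For fixed $m$, continuity and uniform integrability give $\nu^\eps_{t_m}(g;\beta)\to\nu_{t_m}(g;\beta)$ in $L^2(\Omega)$ as $\eps\to0$. Hence $\nu^\eps(g;\beta)\to\nu(g;\beta)$ in $L^2(\Omega)$ for small real $\beta$.

\emph{Conclusion.} The $L^1(\Omega)$-valued functions $\beta\mapsto\nu^\eps(g;\beta)-\nu(g;\beta)$ are analytic on the connected set $\Eye$. They are locally bounded uniformly in $\eps$, and they tend to $0$ on a real interval. By Vitali's theorem they tend to $0$ on all of $\Eye$. Using \eqref{eq:unif} with an exponent in $(p,p_c(\beta))$ upgrades this to convergence in $L^p$. \qed

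\section{Examples}

\subsection{Fourier series with finite variance}

If $A_1$ has all exponential moments, the fields \eqref{eq:fourier} satisfy the hypotheses of \cite{J}, as verified there. Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:conv} and Corollary~\ref{cor} then apply directly. In general we truncate.

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Let $X_k^*$ be the field \eqref{eq:fourier} with the coefficients $A_k^*=A_k\1_{\{A_k^2\le k\}}$ and $B_k^*=B_k\1_{\{B_k^2\le k\}}$. Put $\widehat X_k=X_k^*-\E X_k^*$, $m_k=\E A_k^*$ and $\sigma_k^2=\operatorname{Var}A_k^*$. Since $\E A_1=0$ and $\E A_1^2<\infty$, Fubini's theorem gives
\begin{equation}\label{eq:trunc}
\sum_k\Big(\Prob(A_1^2>k)+k^{-1/2}|m_k|+k^{-3/2}\E|A_k^*|^3\Big)<\infty .
\end{equation}

We first check that $(\widehat X_k)$ is admissible. Since $|\widehat X_k|\le4$, condition \eqref{eq:mom} follows from \eqref{eq:trunc}. The covariance of $\widehat X_k$ at distance $r$ is $\sigma_k^2\cos(2\pi kr)/k$. Here $\sigma_k^2\to1$. Moreover $\sigma_k^2=\E(A_k^*)^2-m_k^2$ has bounded variation in $k$, because $\E(A_k^*)^2$ is monotone and $m_k$ has variation at most $\E|A_1|$.

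Take $t_n=2^n-1$ and $\delta=1/2$. The partial sums of $\cos(2\pi kr)$ are $O(1/r)$, so summation by parts shows that the terms with $k>1/r$ contribute $O(1)$ to the covariance in \eqref{eq:cov}. In the remaining terms we may replace the cosine by $1$ at a total cost $O(1)$. This gives \eqref{eq:cov} with
\[
\omega(s)=C+C\sum_{0\le i\le s+1}\ \sup_{k\ge2^i}|\sigma_k^2-1|=o(s).
\]

Let $K\ge k_0$, and let $\widehat\nu_n$ be the martingale of the admissible sequence $0,\dots,0,\widehat X_{K+1},\widehat X_{K+2},\dots$. By \eqref{eq:trunc}, the event that $X_k=X_k^*$ for all $k>K$ has probability tending to $1$ as $K\to\infty$. On this event the function in the theorem equals $\widehat\nu_n(g_n(\beta,\cdot);\beta)$ for $n\ge K$, where
\[
g_n=fe^{\beta\sum_{k\le K}X_k-\beta^2v_K/2}\prod_{K<k\le n}e^{-\beta^2(v_k-v_{k-1})/2}\,\E e^{\beta X_k^*}.
\]
By Taylor's formula, the $k$th factor of the product is
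\[
1+O\big(k^{-1/2}|m_k|+k^{-3/2}\E|A_k^*|^3+k^{-2}\big),
\]
uniformly on $\Eye\times I$.

Condition on $X_1,\dots,X_K$. Then the $g_n$ are deterministic and $\sum_k\|g_k-g_{k-1}\|_\infty<\infty$. With $g_\infty=\lim g_n$ we have
\[
\widehat\nu_n(g_n)=\widehat\nu_n(g_\infty)-\sum_{k>n}\widehat\nu_n(g_k-g_{k-1}).
\]
The first term converges almost surely and locally uniformly on $\Eye$, by the last step of Section 2. The second tends to $0$ in the same sense, by \eqref{eq:max}.

For real $\beta$ and $f=1$, the $g_n$ lie between two positive constants. The event $\{\lim\widehat\nu_n(1;\beta)>0\}$ is a tail event. It has positive probability because the limit has mean $1$, so it is almost sure.
\end{proof}

\subsection{Dilated stationary fields and the exponent four}

Let $Y_k$ be i.i.d.\ centered, continuous, stationary fields on $\R^d$ with $\E e^{\lambda|Y_1(0)|}<\infty$ for all $\lambda$. Assume that their covariance is $\varrho(|x-y|)$, where $\varrho(r)=1+O(r)$ at $0$ and $\varrho(r)=O(r^{-\alpha})$ at infinity for some $\alpha>0$. Let $a_k>0$ tend to $0$, with $u_n=\sum_{k\le n}a_k^2\to\infty$, and put
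\[
X_k(x)=a_kY_k(b_kx),\qquad b_k=e^{u_k+O(1)}.
\]
This model is treated in \cite{J} when $\sum a_k^3<\infty$ and $Y_1$ satisfies a Lipschitz condition. A condition of $\ell^4$ type has appeared for trigonometric chaos in \cite{FM}.

\begin{theorem}
If $\sum a_k^4<\infty$, then $(X_k)$ is admissible. There is a choice of $Y_1$ such that, whenever $\sum a_k^4=\infty$, we have $\mu_n(1;\beta)\to0$ almost surely for every real $\beta\ne0$.
\end{theorem}

\begin{proof}
Comparing sums with integrals gives, for $0<r\le1$,
\[
\sum_{u_k\le\log(1/r)}a_k^2\,|\varrho(b_kr)-1|+\sum_{u_k>\log(1/r)}a_k^2\,|\varrho(b_kr)|\le C .
\]
Hence \eqref{eq:J1} holds, as in \cite{J}. Condition \eqref{eq:mom} holds when $\sum a_k^4<\infty$.

For the second claim take $Y_k=R_kG_k$. Here $G_k$ is Gaussian with covariance $e^{-|x-y|^2}$, and $R_k$ is independent of $G_k$ and uniform on $\{0,\sqrt2\}$. Then
\[
\E[\mu_n(1;\beta)\mid R_1,R_2,\dots]=\prod_{k\le n}\big(1\pm\tanh(\beta^2a_k^2/2)\big)
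\]
with independent fair signs. As in Kakutani's theorem on product martingales, Jensen's inequality gives
\[
\E\mu_n(1;\beta)^{1/2}\le\prod_{k\le n}\Big(1-\Big(\frac{\beta^4}{32}+o(1)\Big)a_k^4\Big)\to0 .
\]
So the almost sure limit of this positive martingale is $0$.
\end{proof}

For $a_k=k^{-1/4}$ this example satisfies \eqref{eq:J1}, and it satisfies \eqref{eq:mom} with every exponent greater than $4$. Thus the exponent in \eqref{eq:mom} cannot be increased.

\subsection{Open questions}

We have not decided what happens on the boundary of $\Eye$, which includes the critical points $\pm\sqrt{2d}$. The endpoint $p=p_c(\beta)$ is settled only in the situation of Corollary~\ref{cor}. For non-real $\beta$, Theorem~\ref{thm:sharp} produces some $f$ with unbounded moments, and it would be natural to show that every $f\ne0$ has this property. Finally, one may ask under which additional assumptions the tail of $|\mu(f;\beta)|$ is asymptotic to a multiple of $t^{-p_c(\beta)}$.

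\end{document}
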